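\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B_2^n}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}_n}
\newcommand{\Me}{M_{\varepsilon,p}}
\newcommand{\Med}{M_{\varepsilon,p}^\circ}
\newcommand{\F}{\mathcal F_p}

\begin{document}
\title{Asymmetric Blaschke-Santal\'o functional inequalities\\ with an explicit center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymmetric functional Blaschke-Santal\'o inequalities of Haddad, Jim\'enez and Montenegro, with the same constants and with the cases of equality. The original proof locates a center for the function by topological degree theory. We show that an explicit weighted mean of the centroids of its level sets can be used instead. The argument relies only on the classical Blaschke-Santal\'o inequality and Steiner symmetrization.
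\end{abstract}

\section{Introduction}

The Blaschke-Santal\'o inequality bounds the product of the volumes of a convex body and of its polar. For a body without symmetry the bound requires a good choice of origin, and the same is true of its $L_p$ and functional extensions. This note is about that choice.

Fix $n\ge2$ and $p\ge1$. For $\varepsilon\in[0,1]$ write
\[
\langle x,y\rangle_\varepsilon^p=(1-\varepsilon)\langle x,y\rangle_+^p+\varepsilon\langle x,y\rangle_-^p ,
\qquad t_\pm=\max\{\pm t,0\}.
\]
Let $\F$ be the class of measurable $f\ge0$ on $\R^n$ with $0<\int f(x)(1+|x|^p)\,dx<\infty$. Functions that agree almost everywhere are identified. The moment body $\Me f$ of $f\in\F$ is defined by its support function,
\[
h(\Me f,y)^p=\int_{\R^n}f(x)\langle x,y\rangle_\varepsilon^p\,dx ,
\]
and its polar is denoted by $\Med f$. For a set $L$ we put $\Me L=\Me\chi_L$.

For star bodies and $\varepsilon=\frac12$, Lutwak and Zhang \cite{LZ} found the sharp upper bound for $\vol(\Med L)$. Lutwak, Yang and Zhang found the sharp lower bound for $\vol(\Me L)$ in \cite{LYZ}, and they extended the first bound to functions in \cite{RENYI}. Haberl and Schuster \cite{HS} treated bodies for all $\varepsilon$.

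The asymmetric functional case is due to Haddad, Jim\'enez and Montenegro \cite{HJM}. They translate $f$ so that the origin becomes the Santal\'o point of $M_{0,p}M_{0,p}^\circ f$, and then combine the inequalities of \cite{HS} and \cite{RENYI}. The main part of their proof is the existence of this translation. It requires a continuity argument for a map defined through possibly unbounded bodies, followed by the computation of a Brouwer degree.

We show that there is no need to control that Santal\'o point. Put $A_t=\{f>t\}$ and $m(t)=\vol(A_t)$, and define
\begin{equation}\label{center}
z_f=\frac{\int_0^\infty m(t)^{\frac{p-1}{n}}\left(\int_{A_t}x\,dx\right)dt}{\int_0^\infty m(t)^{\frac{p-1}{n}+1}\,dt}.
\end{equation}
The integrals converge for every $f\in\F$ (see Section 3). The point $z_f$ commutes with invertible affine maps; in particular $f(\cdot+z_f)$ has center $0$. It is the usual center of mass when $p=1$ or when $f$ is a characteristic function.

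To state the results, let $\lambda\in(\frac n{n+p},1)\cup(1,\infty]$ and $\lambda'=\frac\lambda{\lambda-1}$, with $\infty'=1$. Set
\[
Q_\lambda(f)=\frac{\|f\|_1^{\,n+\lambda'p}}{\|f\|_\lambda^{\,\lambda'p}},
\qquad
p_\lambda(r)=\begin{cases}(1+r^p)^{1/(\lambda-1)},&\lambda<1,\\ (1-r^p)_+^{1/(\lambda-1)},&1<\lambda<\infty,\\ \chi_{[0,1]}(r),&\lambda=\infty.\end{cases}
\]
Let $\omega_n$ be the volume of the unit ball $\Ball$, let $\gamma=\int_{\Ball}(x_1)_+^p\,dx$ and let $q=n/p$. In terms of the Beta function, put $B_\lambda=B(q,\lambda')$ if $\lambda>1$ and $B_\lambda=B(q,1-\lambda'-q)$ if $\lambda<1$. The constants of \cite{HJM} are
\begin{gather*}
R_{n,p}=\omega_n^{2+q}\gamma^{-q},\qquad
a_{n,p,\lambda}=\Big(qB_\lambda\big(1+\tfrac q{\lambda'}\big)^{\lambda'-1}\big|1+\tfrac{\lambda'}q\big|^{q}\Big)^p,\\
b_{n,p,\lambda}=\big(\tfrac n{n+p}\big)^n a_{n,p,\lambda}R_{n,p}^p\,n^p,\qquad
d_{n,p,\lambda}=a_{n,p,\lambda}b_{n,p,\lambda}\,n^{-p}.
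\end{gather*}

\begin{theorem}\label{main}
Let $f\in\F\cap L^\lambda(\R^n)$.
\begin{enumerate}
\item Symmetric case: we have
\[
Q_\lambda(f)\le2^{-n}b_{n,p,\lambda}\left\{\int_{\Sph}\Big(\int_{\R^n}f(x)|\langle x,\xi\rangle|^p\,dx\Big)^{-\frac np}d\xi\right\}^{-p},
\]
with equality exactly when $f(x)=\alpha p_\lambda(|Tx|)$ for some $\alpha>0$ and $T\in\GL$.
\item Asymmetric case: for every $\varepsilon\in[0,1]$,
\[
Q_\lambda(f)\le b_{n,p,\lambda}\left\{\int_{\Sph}\Big(\int_{\R^n}f(x+z_f)\langle x,\xi\rangle_\varepsilon^p\,dx\Big)^{-\frac np}d\xi\right\}^{-p},
\]
with equality exactly when $f(x)=\alpha p_\lambda(|T(x-z_f)|)$ for some $\alpha>0$ and $T\in\GL$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{renyi}
Let $f,g\in\F\cap L^\lambda(\R^n)$ and $\varepsilon\in[0,1]$. Then
\[
Q_\lambda(f)\,Q_\lambda(g)\le d_{n,p,\lambda}\left(\int_{\R^n}\int_{\R^n}f(x+z_f)g(y)\langle x,y\rangle_\varepsilon^p\,dx\,dy\right)^n ,
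\]
with equality exactly when $f(x)=\alpha p_\lambda(|T(x-z_f)|)$ and $g(y)=\alpha'p_\lambda(\beta|T^{-\mathsf T}y|)$ for some $\alpha,\alpha',\beta>0$ and $T\in\GL$.
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{HJM}, with $-z_f$ in the role of their translation $c_{f,p}$. We do not claim that the two points coincide. In the extremals we have matched the sign of the center to the translation, and we have included the factor $\beta$, since Theorem \ref{renyi} is invariant under dilations of $g$. The class $\F\cap L^\lambda$ contains the extremals as well as the continuous, compactly supported functions used in \cite{HJM}. The constants remain optimal for the latter, by monotone radial approximation of $p_\lambda(|x|)$.

The new step is Lemma \ref{sets}. It shows that moving the origin of a body $K$ in the moment inequality for a set produces only a term linear in the centroid of the set. Formula \eqref{center} makes these terms cancel over the level sets of $f$, so $K$ may be moved to its Santal\'o point, wherever that is. The use of a vanishing centroid to shift the dual body goes back to Lutwak's Blaschke-Santal\'o inequality for star bodies \cite{Lut}; see also Lehec \cite{Leh} and Fradelizi, Gozlan, Sadovsky and Zugmeyer \cite{FGSZ}. The choice $K=\Me\Med f$ and the passage from Theorem \ref{main} to Theorem \ref{renyi} are taken from \cite{HJM}.

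Section 2 contains the background, including short proofs of the two known estimates that we use. Section 3 deals with the point $z_f$, and Section 4 completes the proofs.

\section{Background in Convex Geometry}

Let $K$ be a convex body with $0$ in its interior. We write $h_K=h(K,\cdot)$ for its support function and $\|\cdot\|_K$ for its gauge. Then $h_K=\|\cdot\|_{K^\circ}$, and polar coordinates give
\begin{equation}\label{polar}
\vol(K^\circ)=\frac1n\int_{\Sph}h_K(\xi)^{-n}\,d\xi,\qquad
\int_K\|x\|_K^p\,dx=\frac n{n+p}\vol(K).
\end{equation}

We quote two classical facts from \cite[Sections 10.3 and 10.5]{Sch}. First, every convex body has a sequence of iterated Steiner symmetrals, in hyperplanes through $0$, that converges to the centered ball of the same volume. Second, the Santal\'o point $s$ of $K$ is the unique interior point minimizing $\vol((K-s)^\circ)$, it is the center of $K$ if $K$ is centrally symmetric, and
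\begin{equation}\label{BS}
\vol(K)\vol((K-s)^\circ)\le\omega_n^2 ,
\end{equation}
with equality only for ellipsoids.

The next lemma is the centroid inequality of \cite{LYZ,HS}. We do not need its equality case, and without that case the shadow system argument of Campi and Gronchi \cite{CG} is very short.

\begin{lemma}\label{BP}
If $L$ is a convex body with $0$ in its interior and $\varepsilon\in[0,1]$, then
\[
\vol(\Me L)\ge\omega_n^2R_{n,p}^{-1}\vol(L)^{1+\frac np}.
\]
\end{lemma}

\begin{proof}
Centered balls give equality, and $\vol(\Me L)$ is continuous in $L$. So it suffices to prove $\Me(SL)\subset S(\Me L)$ for a Steiner symmetrization $S$, which we take in the direction $e_n$.

Write $x=(x',x_n)$, and let $\mu(x')$ be the height of the midpoint of the chord of $L$ above $x'$. The two maps $x\mapsto(x',\mu(x')\pm x_n)$ carry $SL$ onto $L$ and preserve measure. By Minkowski's inequality,
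\[
H(y,t)=\Big(\int_{SL}\big\langle (x,\mu(x')),(y,t)\big\rangle_\varepsilon^p\,dx\Big)^{1/p}
\]
is sublinear, so it is the support function of a compact convex set $C\subset\R^{n+1}$. The projection of $C$ onto $\R^n$ is $\Me(SL)$. Given $a\in\Me(SL)$, choose $\theta$ with $(a,\theta)\in C$. Then for every $y\in\R^n$,
\[
\langle a',y'\rangle+(\theta\pm a_n)y_n\le H\big((y',\pm y_n),y_n\big)=h(\Me L,y).
\]
Thus $\Me L$ contains both points $(a',\theta\pm a_n)$, and therefore $a\in S(\Me L)$.
\end{proof}

The parameter $\lambda$ enters only through the following one-dimensional estimate, which is the radial case of the moment-entropy inequality of \cite{RENYI}. Define
\[
J(f)=\int_0^\infty m(t)^{1+\frac pn}\,dt .
\]

\begin{lemma}\label{oned}
For $f\in\F\cap L^\lambda(\R^n)$ we have $Q_\lambda(f)\le a_{n,p,\lambda}\big(\frac n{n+p}J(f)\big)^n$. Equality holds exactly when $f$ is equimeasurable with $\alpha p_\lambda(\beta|x|)$ for some $\alpha,\beta>0$.
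\end{lemma}

\begin{proof}
Choose $\alpha,\beta>0$ so that $F(x)=\alpha p_\lambda(\beta|x|)$ has the same $L^1$ and $L^\lambda$ norms as $f$, and let $m_0(t)=\vol\{F>t\}$. For $\lambda<\infty$ we have $m_0^{p/n}=w_+$, where $w$ is a constant multiple of $1-(t/\alpha)^{\lambda-1}$. For $\lambda=\infty$, both $m$ and $m_0$ vanish on $[\alpha,\infty)$, and we let $w$ be the constant value of $m_0^{p/n}$ on $(0,\alpha)$. In both cases, convexity gives
\[
m^{1+\frac pn}-m_0^{1+\frac pn}\ \ge\ \big(1+\tfrac pn\big)m_0^{\frac pn}(m-m_0)\ \ge\ \big(1+\tfrac pn\big)w\,(m-m_0),
\]
and the first inequality is strict where $m\ne m_0$. The last expression has integral zero, because $\|f\|_1=\int m\,dt$ and, for $\lambda<\infty$, $\|f\|_\lambda^\lambda=\lambda\int t^{\lambda-1}m\,dt$, and likewise for $F$. Hence $J(f)\ge J(F)$, with equality exactly when $m=m_0$.

It remains to check that $F$ gives equality in the lemma. By homogeneity take $\alpha=\beta=1$. The level sets of $F$ are balls, so $\frac n{n+p}J(F)=\omega_n^{p/n}\int F|x|^p$. Beta integrals give
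\[
\|F\|_1=\omega_nqB_\lambda,\qquad
\int F|x|^p=\frac{q\,\|F\|_1}{|q+\lambda'|},\qquad
\|F\|_\lambda^{\lambda'}=\Big(\frac{\lambda'\|F\|_1}{q+\lambda'}\Big)^{\lambda'-1},
\]
and substituting these values gives $Q_\lambda(F)=a_{n,p,\lambda}\big(\frac n{n+p}J(F)\big)^n$.
\end{proof}

\section{The point $z_f$}

In this section $K$ is a convex body with $0$ and $s$ in its interior, and
\[
D=(K-s)^\circ,\qquad \kappa=\frac{p(n+1)}{n+p}.
\]

\begin{lemma}\label{sets}
Let $A$ be a measurable set with $\chi_A\in\F$, and define $\tau>0$ by $\vol(A)=\vol(\tau D)$. Then
\begin{equation}\label{setineq}
\int_Ah_K(x)^p\,dx\ \ge\ \frac n{n+p}\,\tau^p\vol(A)+\kappa\,\tau^{p-1}\int_A\langle s,x\rangle\,dx .
\end{equation}
If equality holds, then $A=\tau D$ up to a null set.
\end{lemma}

\begin{proof}
After dilating $A$ we may assume $\tau=1$. With
\[
\varphi(x)=1+\kappa\langle s,x\rangle-h_K(x)^p ,
\]
the claim reads $\int_A\varphi\le\frac p{n+p}\vol(D)$.

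Fix $\xi\in\Sph$, and put $u=h_K(\xi)>0$ and $v=h_{K-s}(\xi)=u-\langle s,\xi\rangle>0$. The function $r\mapsto\varphi(r\xi)=1+\kappa(u-v)r-(ur)^p$ is concave, equals $1$ at $0$ and tends to $-\infty$ (if $p=1$, it is $1-vr$). So it is positive on an interval $[0,\rho)$ and negative beyond $\rho$. We use two elementary inequalities for $t\ge0$, namely $pt-t^p\le p-1$ and $t^n(n+1-nt)\le1$. They give
\begin{align*}
\int_0^\rho\varphi(r\xi)\,r^{n-1}dr
&=\rho^n\Big(\frac1n+\frac{p\,u\rho-(u\rho)^p-p\,v\rho}{n+p}\Big)\\
&\le\frac p{n(n+p)}\,\rho^n(n+1-n\,v\rho)\ \le\ \frac p{n(n+p)}\,v^{-n},
\end{align*}
where the last step is strict unless $\rho=1/v$. Integrating over $\xi$ and using \eqref{polar},
\[
\int_A\varphi\le\int_{\{\varphi>0\}}\varphi\le\frac p{n+p}\vol(D).
\]
Equality in the first step forces $A=\{\varphi>0\}$, and equality in the second forces $\{\varphi>0\}=D$, both up to null sets.
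\end{proof}

Let $f\in\F$. Taking $s=0$ and $A=A_t$ in \eqref{setineq} and integrating in $t$ shows that $J(f)<\infty$. Since
\[
m^{\frac{p-1}n}|x|\le m^{\frac pn}+|x|^p\qquad\text{and}\qquad m^{\frac{p-1}n+1}\le m+m^{1+\frac pn},
\]
the integrals in \eqref{center} converge absolutely. Thus $z_f$ is well defined.

\begin{proposition}\label{moment}
Let $f\in\F$, and suppose that $z_f=0$ or $s=0$. Then
\[
\int_{\R^n}f(x)h_K(x)^p\,dx\ \ge\ \frac n{n+p}\,J(f)\vol(D)^{-\frac pn}.
\]
If equality holds, then $f(x)=\psi(\|x\|_D)$ with $\psi$ nonincreasing. When $s=0$, every $f$ of this form gives equality.
\end{proposition}

\begin{proof}
Apply \eqref{setineq} to each $A_t$ of positive measure, with $\tau(t)=(m(t)/\vol(D))^{1/n}$, and integrate in $t$. The left side becomes $\int fh_K^p$, and the first term on the right becomes the stated bound. By \eqref{center}, the second term becomes a multiple of $\langle s,z_f\rangle$, which is zero.

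If equality holds, then $A_t=\tau(t)D$ up to a null set for almost every $t$. Hence $f=\int_0^\infty\chi_{\tau(t)D}\,dt$ almost everywhere, which has the stated form. For the converse, when $s=0$, the identities \eqref{polar} show that every dilate of $D$ gives equality in \eqref{setineq}.
\end{proof}

\section{Proof of the main theorems}

Both theorems follow from an inequality that does not involve $\lambda$.

\begin{theorem}\label{core}
Let $f\in\F$ and $\varepsilon\in[0,1]$, and suppose that $z_f=0$ or $\varepsilon=\frac12$. Then
\[
J(f)^{\frac np}\vol(\Med f)\le R_{n,p},
\]
with equality exactly when $f(x)=\psi(|Tx|)$ with $\psi$ nonincreasing and $T\in\GL$.
\end{theorem}

\begin{proof}
First, $h(\Me f,y)>0$ for $y\ne0$. This is clear if $\varepsilon=\frac12$. If $z_f=0$, it holds because by \eqref{center} $f$ cannot vanish almost everywhere on a half-space bounded by $y^\perp$. Hence $L=\Med f$ and $K=\Me L$ are convex bodies with $0$ in their interiors.

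Let $s$ be the Santal\'o point of $K$ and let $D=(K-s)^\circ$. If $\varepsilon=\frac12$, then $K=-K$ and $s=0$. So Proposition \ref{moment} applies in both cases. Together with Fubini's theorem and \eqref{polar}, it gives
\[
\frac n{n+p}J(f)\vol(D)^{-\frac pn}\le\int_{\R^n}fh_K^p=\int_Lh(\Me f,y)^p\,dy=\frac n{n+p}\vol(L).
\]
Therefore, by \eqref{BS} and Lemma \ref{BP},
\[
J(f)^{\frac np}\le\vol(L)^{\frac np}\vol(D)\le\vol(L)^{\frac np}\frac{\omega_n^2}{\vol(K)}\le\frac{R_{n,p}}{\vol(L)} .
\]

If equality holds, then it holds in \eqref{BS}, so $D$ is a centered ellipsoid. It also holds in Proposition \ref{moment}, so $f=\psi(\|\cdot\|_D)$. Conversely, let $f(x)=\psi(|Tx|)$ with $\psi$ nonincreasing, where we may assume $|\det T|=1$. Integrating over the level sets, which are dilates of $T^{-1}\Ball$, we find
\begin{equation}\label{ellipsoid}
h(\Me f,y)^p=\gamma\,\omega_n^{-1-\frac pn}J(f)\,|T^{-\mathsf T}y|^p .
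\end{equation}
Hence $\vol(\Med f)=R_{n,p}J(f)^{-n/p}$.
\end{proof}

For $f=\chi_A$, with $A$ bounded and of positive measure, Theorem \ref{core} says that $\vol(A)^{1+n/p}\vol(\Med A)\le R_{n,p}$ whenever the ordinary centroid of $A$ is at the origin.

\begin{proof}[Proof of Theorem \ref{main}]
In part 1 take $\varepsilon=\frac12$. In part 2 translate $f$ so that $z_f=0$. Lemma \ref{oned} and Theorem \ref{core} give
\begin{equation}\label{final}
Q_\lambda(f)\le a_{n,p,\lambda}\big(\tfrac n{n+p}\big)^nJ(f)^n\le b_{n,p,\lambda}\big(n\vol(\Med f)\big)^{-p}.
\end{equation}
By \eqref{polar} this is the required inequality. The factor $2^{-n}$ in part 1 comes from $\langle x,\xi\rangle_{1/2}^p=\frac12|\langle x,\xi\rangle|^p$.

Equality holds exactly when $f(x)=\psi(|Tx|)$, with $\psi$ nonincreasing and $|\det T|=1$, and $f$ is equimeasurable with some $\alpha p_\lambda(\beta|x|)$. A nonincreasing radial function is determined by its distribution function, so this means $f(x)=\alpha p_\lambda(|\beta Tx|)$.
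\end{proof}

\begin{proof}[Proof of Theorem \ref{renyi}]
Assume $z_f=0$, and let $L=\Med f$. The double integral equals $I=\int g(y)\,h(\Me f,y)^p\,dy$. Apply Lemma \ref{oned} and Proposition \ref{moment} to $g$, with $K=\Me f$ and $s=0$, so that $D=L$. We obtain
\[
Q_\lambda(g)\le a_{n,p,\lambda}\big(\tfrac n{n+p}\big)^nJ(g)^n\le a_{n,p,\lambda}\,I^n\vol(L)^p .
\]
Multiplying by \eqref{final} proves the inequality.

Equality holds exactly when it holds in both factors. For the first factor this means $f(x)=\alpha p_\lambda(|Tx|)$. For the second, by the equality cases of Lemma \ref{oned} and Proposition \ref{moment}, it means $g(y)=\alpha'p_\lambda(\beta'\|y\|_L)$ with $\alpha',\beta'>0$. For such $f$, formula \eqref{ellipsoid} shows that $\|y\|_L$ is a multiple of $|T^{-\mathsf T}y|$, which gives the stated form of $g$.
\end{proof}

\end{document}
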